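\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\ee}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cob}{cob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{Monodromy of quasi-ordinary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $f(x_1,\dots,x_d,z)$ define a germ of {\em quasi-ordinary hypersurface} in $\CC^{d+1}$, so that the discriminant of the projection to $x$-space lies in the coordinate hyperplanes. These hyperplanes divide the hypersurface into strata. A slice transverse to a $k$-dimensional stratum has a Milnor fiber $F$, on whose cohomology two kinds of loop act. The value of $f$ may go around zero, giving the {\em horizontal monodromy}, or the slice may travel along the stratum, giving the {\em vertical monodromies}. Together they make each $H^q(F)$ a representation of a free abelian group of rank $k+1$. For an irreducible surface and $k=1$, Kennedy and McEwan \cite{KM1} found a recursion for the zeta function of each of the two operators.

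In this article we determine the representation itself, up to isomorphism (Theorem \ref{main}). The dimension $d$, the stratum and the degree $q$ are arbitrary, and $f$ may be reducible and have repeated factors. Thus we obtain the individual Betti numbers, the simultaneous eigenvalues, and the Jordan form of every monodromy operator. One consequence is that no Jordan block has size greater than two, in any degree. In general the answer is given by explicit linear maps read off from the Eggers tree of $f$. When $f$ is irreducible we carry out the linear algebra and list the indecomposable summands in closed form (Theorem \ref{irred}). Even for surfaces this is more than the zeta functions can tell: we exhibit two surfaces with the same simultaneous eigenvalues, whose vertical monodromies have finite and infinite order respectively. Taking the stratum to be the origin, we show that the Milnor fiber of an irreducible quasi-ordinary hypersurface has torsion-free homology and algebraic monodromy of finite order, and we give the characteristic polynomial in each degree (Theorem \ref{origin}). This extends L\^e's theorem on plane branches \cite{Le} to all dimensions.

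The closest earlier work is the sequel \cite{KM2}. It shows that the vertical monodromy of an irreducible surface (reduced in Lipman's sense) is diagonalizable at the eigenvalue $1$, and it anticipates that the Milnor fiber should be assembled from standard pieces, one for each characteristic term. In higher dimensions the zeta function at the origin was found in \cite{MN,GPMN}, and the motivic Milnor fiber and spectrum of an irreducible germ in \cite{GPGV}. These invariants are alternating sums over $q$. N\'emethi and Szil\'ard \cite{NS} study the vertical monodromies of arbitrary non-isolated surface singularities in $\CC^3$ by means of a resolution graph. Our method comes from the theory of plane curves, where one cuts the Milnor fiber into periodic pieces and reads the Jordan blocks from the twists between them; see A'Campo \cite{AC} and Eisenbud and Neumann \cite{EN}. Here tori of varying dimension take the place of the separating circles.

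Section \ref{lemmas} contains two topological lemmas, and section \ref{qoh} sets up the notation. In section \ref{model} we build a model for the fibrations, from which the main theorem is derived in section \ref{formulas}. Section \ref{irr} treats irreducible germs, and section \ref{orig} their Milnor fiber at the origin.

\section{Two topological lemmas}\label{lemmas}

Cohomology has complex coefficients. We write $\ee(t)=\exp(2\pi it)$ and measure arguments in $\RR/\ZZ$. A binomial coefficient with negative lower entry is zero. Let $G$ be a free abelian group of finite rank, and put $\TT=(G\otimes\RR)/G$. A map $\varphi:X\to\TT$ determines a covering $\wt X\to X$ with group $G$, possibly disconnected. If $\chi$ is a character of $G$, a subscript $\chi$ denotes the generalized eigenspace.

\begin{lemma}\label{torus}
Let $\varphi:T\to\TT$ be a surjective homomorphism of compact tori. Then $G$ acts on $H^*(\wt T)$ through a finite quotient, and $H^*(\wt T)_\chi=0$ unless $\chi$ is trivial on $\varphi_*\pi_1(T)$. In that case there is a locally constant $\chi$-eigenfunction on $\wt T$, unique up to a scalar, and multiplication by it identifies $H^*(\wt T)_\chi$ with the exterior algebra on $H^1(T)/\varphi^*H^1(\TT)$.
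\end{lemma}

\begin{proof}
The space $\wt T$ is an abelian Lie group on which $G$ acts by translations. Its group of components is $G/\varphi_*\pi_1(T)$, and its identity component retracts onto that of $\ker\varphi$.
\end{proof}

The second lemma is a form of the Picard--Lefschetz formula. Let $X$ be obtained from a space $X_0$ by attaching both ends of a cylinder $E\times[0,1]$ (all spaces being CW complexes, not necessarily connected). Let $\cob:H^{q-1}(E)\to H^q(X)$ be the Mayer--Vietoris coboundary. An action $\sigma:\RR/\ZZ\times E\to E$ defines an operator $\iota$ on $H^*(E)$ by $\sigma^*\omega=1\times\omega+[dt]\times\iota\omega$. For translations of a torus, $\iota$ is contraction with the generating vector.

\begin{lemma}\label{twist}
Let $D:X\to X$ be the identity on $X_0$, and let $D(y,t)=(\sigma(t,y),t)$ on the cylinder. Then $D^*\omega-\omega=\pm\cob(\iota(\omega|_E))$, with a sign depending only on conventions.
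\end{lemma}

\begin{proof}
Form $X'$ by gluing $\RR/\ZZ\times E$ to $X$, identifying $\{0\}\times E$ with the initial end of the cylinder. Let $\pi:X\to X'$ be the identity on $X_0$, and let it send each segment $\{y\}\times[0,1]$ first around $\RR/\ZZ\times\{y\}$ and then along itself. The action $\sigma$ and the trivial action define retractions $\rho_\sigma,\rho_0:X'\to X$, with $\rho_\sigma\pi\simeq D$ and $\rho_0\pi\simeq\mathrm{id}$. The difference $\rho_\sigma^*\omega-\rho_0^*\omega$ is the image of the class $[dt]\times\iota(\omega|_E)\in H^q(X',X)$, whose pullback by $\pi$ is $\pm\cob(\iota(\omega|_E))$.
\end{proof}

\section{Quasi-ordinary hypersurfaces}\label{qoh}

For background see \cite{Li}; for the trees described below see \cite{GBG}. We consider a germ
$$
f=x^a\prod_{\zeta\in R}(z-\zeta)^{m_\zeta},\qquad a\in\ZZ_{\geq0}^d,
$$
where $R\neq\emptyset$ is the set of roots of a Weierstrass polynomial in $\CC\{x\}[z]$ whose discriminant is a monomial times a unit. The positive integers $m_\zeta$ are constant on conjugate roots. By the Jung--Abhyankar theorem \cite{Ab}, the roots lie in $\CC\{x_1^{1/N},\dots,x_d^{1/N}\}$ for some $N$. Hence the difference of two roots is $x^{\lambda(\zeta,\zeta^*)}$ times a unit. Exponents are ordered coordinatewise. Of the three exponents determined by three roots, two are equal and the third is at least as large.

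We define {\em clusters} of roots recursively, starting with $R$. A cluster with one element $\zeta$ is a {\em leaf}, and for it we put $\zeta_B=\zeta$. Any other cluster $B$ is a {\em node}. Among the exponents $\lambda(\zeta,\zeta^*)$ of its pairs of roots there is a least one $\lambda_B$, and each $\zeta\in B$ can be written as
$$
\zeta=\zeta_B+x^{\lambda_B}(c+o(1)).
$$
Here no term of $\zeta_B$ is divisible by $x^{\lambda_B}$, and $o(1)$ is a series without constant term. The roots having a given value $c=c_C$ form a cluster $C$, called a {\em child} of $B$. There are at least two children. The resulting tree is the Kuo--Lu tree of $f$.

An element $b\in\ZZ^d$ conjugates series by multiplying $x^\lambda$ by $\ee(\langle b,\lambda\rangle)$. It preserves $B$ exactly when it fixes $\zeta_B$. Thus the stabilizer of $B$ is the dual $M_B^*$ of the lattice $M_B$ generated by $\ZZ^d$ and the exponents of $\zeta_B$. For a node let
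$$
M_B^+=M_B+\ZZ\lambda_B,\qquad n_B=[M_B^+:M_B].
$$
The stabilizer permutes the numbers $c_C$ through the group $\mu_{n_B}$ of roots of unity. Therefore $M_R=\ZZ^d$, while $M_C=M_B^+$ if $c_C\neq0$ and $M_C=M_B$ if $c_C=0$. Put
$$
m_B=\sum_{\zeta\in B}m_\zeta,\qquad
\beta_B=a+\sum_{\zeta\notin B}m_\zeta\lambda(\zeta,B),\qquad
\nu_B=\beta_B+m_B\lambda_B,
$$
where $\lambda(\zeta,B)=\lambda(\zeta,\zeta^*)$ for any $\zeta^*\in B$, and $\nu_B$ is defined only for nodes. For a child we have $\beta_C=\nu_B-m_C\lambda_B=\beta_B+(m_B-m_C)\lambda_B$. If $c_C=0$ then $n_B$ divides $m_B-m_C$, so by induction $\beta_B\in M_B$ for every cluster.

Now fix $k$ with $0\leq k<d$, and put $r=d-k$. We split coordinates and exponents into their first $k$ and last $r$ entries, writing $x=(x',x'')$ and $\lambda=(\lambda',\lambda'')$. Fix a root $\zeta_*$. Our {\em stratum} is
$$
Z=\{(x',0,\zeta_*(x',0)):0<|x_i|<\delta\text{ for }i\leq k\},
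$$
where $\delta$ is small and all determinations of $\zeta_*$ are allowed. By renumbering the variables we can treat any proper coordinate subspace in this way. The roots agreeing with $\zeta_*$ on $x''=0$ form a cluster $B_*$. Every node inside $B_*$ has $\lambda''\neq0$, and every node strictly containing it has $\lambda''=0$. Hence $M_{B_*}=M'\oplus\ZZ^r$ for a lattice $M'\subset\QQ^k$, and $\pi_1(Z)$ is the dual lattice $L\subset\ZZ^k$. From now on
$$
G=\pi_1(Z\times\CC^*)=L\times\ZZ .
$$

The {\em transverse Milnor fiber} $F$ is the Milnor fiber, at a point of $Z$, of the restriction of $f$ to the slice $x'=\text{constant}$. We will see that the groups $H^q(F)$ form a local system on $Z$, the restriction of the $q$th sheaf of nearby cycles of $f$. Thus $G$ acts on $H^q(F)$. The element $h=(0,1)$ is the horizontal monodromy, and the elements of $L$ are the vertical monodromies. For $d=2$ and $k=1$ these are the operators of \cite{KM1}, up to duality. For $k=0$, $F$ is the usual Milnor fiber.

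Let $\cT$ be the tree of conjugacy classes of clusters contained in $B_*$; it is a part of the Eggers tree. We represent its vertices by clusters, each representative being a child of the previous one. For a child $C$ of $B$, let $\bar m_C$ be the total multiplicity of its conjugates inside $B$. This is $n_Bm_C$ if $c_C\neq0$ and $m_C$ otherwise. Finally we give $B_*$ a formal parent $o$, and set
$$
I_o=\{1,\dots,k\}\cup\supp a,\qquad I_B=I_o\cup\supp\lambda_B=\{1,\dots,k\}\cup\supp\nu_B
$$
for each node $B$ of $\cT$. Let $V_B\subset\CC^r$ be the coordinate subspace given by the indices $i>k$ in $I_B$, and let $r_B$ be its dimension; define $V_o$ likewise. These spaces increase as one moves away from $o$, and $0\neq\nu_B''\in V_B$.

\section{A model for the fibrations}\label{model}

Choose $\epsilon$ and $K$ so that, for every node of the Kuo--Lu tree, the closed disks of radius $\epsilon$ about the points $c_C$ are disjoint and lie in $|u|<K$. For a node $B$ of $\cT$ put
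$$
\Sigma_B=\{|u|\leq K,\ |u-c_C|\geq\epsilon\text{ for all }C\},\qquad Q_B(u)=\prod_C(u-c_C)^{m_C},
$$
where $C$ runs over all children, including conjugate ones. Define
$$
Y_B=(\RR^{I_B}\times\Sigma_B)/M_B^*,\qquad b\cdot(\theta,u)=(\theta+b,\ \ee(-\langle b,\lambda_B\rangle)u).
$$
(When we divide $\RR^I$ by a lattice, we mean its intersection with $\RR^I$. Each lattice so used is the direct sum of this intersection and the integer lattice in the remaining coordinates.) The coordinates stand for $\theta=\arg x$ and $u=(z-\zeta_B)/x^{\lambda_B}$. Since $\beta_B\in M_B$, there is a well-defined map to $\TT=\RR^k/L\times\RR/\ZZ$ given by
\begin{equation}\label{phi}
\varphi(\theta,u)=(\theta',\ \langle\nu_B,\theta\rangle+\arg Q_B(u)).
\end{equation}

For a cluster $B$ of $\cT$ with parent $A$, consider the tori
$$
T_B=\RR^{I_A}/M_B^*\times\RR/\ZZ,\qquad T_B^+=\RR^{I_B}/M_B^*\times\RR/\ZZ,
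$$
the second being defined only for nodes. The last coordinate $\psi$ stands for $\arg(z-\zeta_B)$. The outer boundary of $Y_B$ is $T_B^+$, with $\psi=\langle\lambda_B,\theta\rangle+\arg u$. The inner boundary consists of one torus $T_C$ for each child $C$ in $\cT$, with $\psi=\langle\lambda_B,\theta\rangle+\arg(u-c_C)$. On $T_B$ and on $T_B^+$, the map (\ref{phi}) is homotopic to
\begin{equation}\label{phitorus}
(\theta,\psi)\mapsto(\theta',\ \langle\beta_B,\theta\rangle+m_B\psi).
\end{equation}
We put $Y_o=T_{B_*}$ and give it this same map.

Now take the disjoint union of $Y_o$ and the $Y_B$, and for each node $B$ attach a cylinder $T_B^+\times[0,1]$. The end $1$ is attached to the outer boundary of $Y_B$. The end $0$ is attached by the projection $T_B^+\to T_B\subset Y_A$, which forgets the coordinates outside $I_A$. Call the result $Y$. As $\cT$ is a tree, the maps above glue to a map $\varphi:Y\to\TT$, unique up to homotopy.

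\begin{theorem}\label{modelthm}
The transverse Milnor fiber is homotopy equivalent to $\wt Y$. The cohomology sheaves of the nearby cycles of $f$ are locally constant on $Z$, with stalks $H^q(F)$, and the monodromy action of $G$ corresponds to its action on $\wt Y$ by deck transformations.
\end{theorem}

\begin{proof}
We work in the coordinates $x_i^{1/N}$ and $z$. Every construction will commute with conjugation, so that we may divide by the stabilizer of $B_*$ afterwards. Let $\rho=\epsilon|x^{\lambda_A}|$ if $B_*$ has a parent $A$ in the Kuo--Lu tree, and $\rho=\epsilon$ otherwise. This depends only on $x'$. For small $\delta$ the tube
$$
0<|x_i|<\delta\quad(i\leq k),\qquad |x_i|<\delta\quad(i>k),\qquad |z-\zeta_{B_*}|<\rho
$$
is disjoint from its other conjugates, and meets only those sheets $z=\zeta$ with $\zeta\in B_*$. Its quotient is a neighborhood of $Z$. Let $U$ be the complement of $f=0$ in the tube. The coordinates $x'$ and the function $f$ map $U$ to $Z\times\CC^*\simeq\TT$. We first show that $U\simeq Y$ over $\TT$.

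For each cluster $B\subset B_*$ let
$$
D_B=\{|z-\zeta_B|\leq K|x^{\lambda_B}|\},
$$
interpreting $x^{\lambda_B}$ as $0$ for a leaf. This set contains the sheets belonging to $B$. Write $u_B=(z-\zeta_B)/x^{\lambda_B}$. If $C$ is a child of $B$, then $\zeta_C=\zeta_B+x^{\lambda_B}(c_C+o(1))$, and $x^{\lambda_C}/x^{\lambda_B}$ vanishes at the origin. So we may take $\delta$ small enough that $2K|x^{\lambda_{B_*}}|<\rho$, and that wherever $x^{\lambda_B}\neq0$ we have
\begin{equation}\label{nest}
|z-\zeta_C|\leq2K|x^{\lambda_C}|\quad\Longrightarrow\quad|u_B-c_C|<\epsilon/2 .
\end{equation}
Consider the open sets $W_o=U\setminus D_{B_*}$ and, for nodes $B$,
$$
W_B=\bigl(U\cap\{|z-\zeta_B|<2K|x^{\lambda_B}|\}\bigr)\setminus\bigcup_C D_C .
$$
They cover $U$. Indeed, a point of $U\cap D_B$ has $x^{\lambda_B}\neq0$, since otherwise $f$ would vanish there. So $B$ is a node, and the point lies in $W_B$ or in some $D_C$. By (\ref{nest}), two of these open sets meet only if they belong to a node $B$ and its parent $A$, and then the intersection is
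$$
E_B=U\cap\{x^{\lambda_B}\neq0,\ K<|u_B|<2K\}.
$$

The set $W_B$ lies over the locus where $x_i\neq0$ for all $i\in I_B$. Each fiber is the disk $|u_B|<2K$ with some small disks or points removed. Push outward along rays from the centers $\zeta_C$, and inward along rays from $\zeta_B$. This retracts $W_B$ onto the product of its base with $\Sigma_B$. Keeping $u_B$ fixed, we then shrink the coordinates outside $I_B$ to zero and fix the moduli of the others. After division by the stabilizer, this gives $W_B\simeq Y_B$. In the same way $W_o\simeq T_{B_*}$ and $E_B\simeq T_B^+$.

The inclusion $E_B\to W_B$ becomes that of the outer boundary. If $A$ is a node, the retraction of $W_A$ carries $E_B$ to the boundary torus $T_B$. It preserves $\theta_i$ for $i\in I_A$, and the resulting coordinate $\psi$ differs from $\arg(z-\zeta_B)$ by less than a quarter turn. Thus $E_B\to W_A$ is homotopic to the projection $T_B^+\to T_B$, and this is also clear for $A=o$. A space is homotopy equivalent to the homotopy colimit of an open cover, and the latter depends here only on the homotopy classes of the attaching maps \cite[\S4.G and Proposition 0.18]{Ha}. Hence $U\simeq Y$.

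Where $u_B\in\Sigma_B$, we have $z-\zeta=x^{\lambda_B}(u_B-c_C+o(1))$ for $\zeta\in C$. For $\zeta\notin B$, the factor $z-\zeta$ is $x^{\lambda(\zeta,B)}$ times a function close to a nonzero constant. So $f/(x^{\nu_B}Q_B(u_B))$ is close to a nonzero constant, in agreement with (\ref{phi}). On $W_o$, the quotient of $z-\zeta$ by $z-\zeta_{B_*}$ (if $\zeta\in B_*$) or by $\zeta_{B_*}-\zeta$ (if not) has positive real part, in agreement with (\ref{phitorus}). Thus $\wt U\simeq\wt Y$ equivariantly.

Next let $\Omega\subset Z$ be a point or a small ball. Form a smaller tube over $\Omega$ by multiplying $\rho$ by a positive constant less than $1$, and shrinking $x''$ until $2K|x^{\lambda_{B_*}}|$ is below the new radius. This is possible because $B_*$ is a leaf or $\lambda_{B_*}''\neq0$. Let $U_\Omega$ be the complement of $f=0$ in this tube. A lift of $\Omega$ embeds $U_\Omega$ in the pullback of $U$ to the universal cover of $Z$, which is contractible. The retractions above show that this embedding is a homotopy equivalence on each set of the cover and on each intersection. Hence it is a homotopy equivalence, and the infinite cyclic cover of $U_\Omega$ defined by $\log f$ is equivalent to $\wt U$.

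When $\Omega$ is a point, the smaller tubes form a fundamental system of neighborhoods in the slice, and all inclusions among the $U_\Omega$ are homotopy equivalences. The punctured Milnor tubes have the same property. Interleaving the two systems shows that $U_\Omega$ is equivalent to a punctured Milnor tube, whose infinite cyclic cover is equivalent to $F$. When $\Omega$ runs through balls, the cyclic covers compute the stalks of the nearby cycles. So $H^q(\wt U)$ restricts isomorphically to every stalk over the universal cover of $Z$, and the remaining assertions follow.
\end{proof}

\section{Formulas for horizontal and vertical monodromy}\label{formulas}

We write a unitary character of $G$ as $\chi=(\alpha,s)$, with $\alpha\in\RR^k/M'$ and $s\in\RR/\ZZ$, so that $\chi(b,n)=\ee(\langle\alpha,b\rangle+sn)$. We regard $\alpha$ as the vector $(\alpha,0)\in\RR^d$. Fix $\chi$. Call a cluster $B$ of $\cT$ {\em resonant} if
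$$
sm_B\in\ZZ\quad\text{and}\quad\alpha+s\beta_B\in M_B,
$$
and call a node $B$ {\em active} if $\alpha+s\nu_B\in M_B^+$. If a node or one of its children is resonant, then the node is active. Let $\kappa_B$ be the number of nonresonant clusters among $B$ and its children in $\cT$, increased by one if no child has $c_C=0$ and $\alpha+s\nu_B\notin M_B$. We will see that $\kappa_B\neq1$ for an active node. Put
$$
\omega^q=\sum_{B\text{ active},\ \kappa_B>0}(\kappa_B-2)\binom{r_B-1}{q-1}.
$$

For each node $B$ we define a space $\cA_B^q$. Its elements are families of vectors $\xi_{B,C}\in\Lambda^qV_B$, where $C$ runs over the resonant clusters among $B$ and its children in $\cT$, subject to these conditions.
\begin{itemize}
\item If $\kappa_B>0$, each $\xi_{B,C}$ lies in $\nu_B''\wedge\Lambda^{q-1}V_B$.
\item If $\kappa_B=0$, then $\nu_B''\wedge\xi_{B,C}$ is the same for all children $C$, and
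$$
m_B\,\xi_{B,B}=\sum_{C\text{ child}}\bar m_C\,\xi_{B,C}.
$$
\end{itemize}
Let $\cA_o^q=\Lambda^qV_o$, with typical element $\xi_{o,B_*}$, if $B_*$ is resonant; otherwise let $\cA_o^q=0$. Denoting the parent of $B$ by $A$, define
$$
\partial:\cA_o^q\oplus\bigoplus_{B\text{ node}}\cA_B^q\longrightarrow\bigoplus_{B\text{ resonant node}}\Lambda^qV_B,
\qquad(\partial\xi)_B=\xi_{B,B}-\xi_{A,B}.
$$
Let $\cK^q$ be its kernel and $\cC^q$ its cokernel.

Given $\gamma=(b,n)\in G$, put $\tau_o=0$, and for each node choose $\tau_B\in\QQ^r$ with
\begin{equation}\label{tau}
\langle b,\nu_B'\rangle+\langle\tau_B,\nu_B''\rangle=n .
\end{equation}
Using $\iota$ for contraction, define
$$
N_\gamma:\cK^q\to\cC^{q-1},\qquad N_\gamma(\xi)=\text{the class of }\bigl(\iota_{\tau_B-\tau_A}\,\xi_{B,B}\bigr)_B .
$$

\begin{theorem}\label{main}
For every quasi-ordinary germ $f$, every stratum $Z$ and every $q$, only characters of finite order occur in $H^q(F)$. For each of them there is an isomorphism
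$$
H^q(F)_\chi\cong\cK^q\oplus\cC^{q-1}\oplus\CC^{\omega^q}
$$
under which every $\gamma\in G$ acts as $\chi(\gamma)(1+N_\gamma)$. Here $N_\gamma$ is extended by zero on the last two summands, and it does not depend on the choice of the $\tau_B$.
\end{theorem}

Thus the representation depends only on the tree, with its exponents, lattices and multiplicities. This contains the theorem of \cite{KM1} that a surface and its prototype have the same zeta functions. The data attached to $\chi$ and to $\chi^{-1}$ coincide, so it does not matter whether one lets a loop or its inverse act. Since $N_{\gamma_1}N_{\gamma_2}=0$, we also have the following.

\begin{corollary}\label{two}
There is an integer $e\geq1$ for which $(\gamma_1^e-1)(\gamma_2^e-1)=0$ on $H^*(F)$ for all $\gamma_1,\gamma_2\in G$. In particular no Jordan block of any $\gamma$ has size greater than two. The number of blocks of size two on $H^q(F)_\chi$ is the rank of $N_\gamma$.
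\end{corollary}

The idea of the proof is that a torus acts on each piece of $Y$. On that piece every deck transformation is therefore part of a flow, and it acts on cohomology with finite order. The flows on adjacent pieces do not match, and their difference $\tau_B-\tau_A$ is a twist along the connecting cylinder. We begin with a single piece.

By Lemma \ref{torus} and (\ref{phitorus}), the character $\chi$ occurs in the cohomology of $\wt T_B$ or $\wt T_B^+$ exactly when $B$ is resonant. Identify the coordinate vectors of $\CC^r$ with the forms $d\theta_i$, $i>k$. Since $m_B\neq0$ we can eliminate $d\psi$, and a choice of locally constant eigenfunction gives
\begin{equation}\label{edges}
H^q(\wt T_B)_\chi=\Lambda^qV_A,\qquad H^q(\wt T_B^+)_\chi=\Lambda^qV_B .
\end{equation}
We use corresponding eigenfunctions on the two covers, so that the projection induces the inclusion.

\begin{lemma}\label{piece}
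Let $B$ be a node. The group $G$ acts on $H^*(\wt Y_B)$ through a finite quotient, and $\chi$ occurs only if $B$ is active. In that case $\kappa_B\neq1$, and the restriction of $H^q(\wt Y_B)_\chi$ to the boundary has image $\cA_B^q$.
\begin{enumerate}
\item If $\kappa_B>0$, the kernel of the restriction has dimension $(\kappa_B-2)\binom{r_B-1}{q-1}$.
\item If $\kappa_B=0$, the restriction is injective. Here there is a nonzero locally constant eigenfunction on $\wt Y_B$, and we use its restrictions in (\ref{edges}).
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $B$ from $\Sigma$, $Q$, $V$, $\nu$ and $n$. The torus $T=\RR^{I_B}/(M_B^+)^*$ acts on $Y_B=(T\times\Sigma)/\mu_n$ by translating $\theta$. The map $\varphi$ is equivariant for the homomorphism $T\to\TT$, $\theta\mapsto(\theta',\langle\nu,\theta\rangle)$, which is onto because $\nu''\neq0$. So the Lie group $\cG=\wt T$ acts on $\wt Y_B$, extending the action of $G$. It follows that $G$ acts on cohomology through the finite group $\pi_0(\cG)$. The characters of this group are those for which $B$ is active.

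The $G$-cover of $T\times\Sigma$ is a principal $\cG$-bundle over $\Sigma$. It is thus a principal bundle for the identity component $\cG^0$ over a finite covering $\widehat\Sigma$ of $\Sigma$. Choose a complement $V'$ to $\nu''$ in $V$. By Lemma \ref{torus}, $\Lambda^*V'$ restricts isomorphically to $H^*(\cG^0)$. Apply the Leray--Hirsch theorem and take $\mu_n$-invariants. Since the forms in $V'$ are invariant under $\mu_n$ and $G$, we get
\begin{equation}\label{LH}
H^*(\wt Y_B)_\chi=H^*(S)_\chi\otimes\Lambda^*V',\qquad S=\widehat\Sigma/\mu_n=\wt Y_B/\cG^0 .
\end{equation}
The components of $d\varphi$ are exact on $\wt Y_B$, so in $H^1(\wt Y_B)$ we have
\begin{equation}\label{relation}
\nu''=-[d\arg Q].
\end{equation}

The compact surface $S$ is a Galois covering of the planar surface $\Sigma/\mu_n$, with group $\pi_0(\cG)$, branched at most over $u=0$. Remove this point if it belongs to $\Sigma$. Then $\chi$ defines a character of the fundamental group of what remains. It is trivial on a boundary circle exactly when $\chi$ is trivial on the fundamental group of the torus above that circle, that is, when the corresponding cluster is resonant. Similarly it is trivial around $0$ exactly when $\chi$ is trivial on the torus $\{u=0\}=\RR^{I_B}/M_B^*$, that is, when $\alpha+s\nu\in M_B$. Thus $\kappa_B$ counts the nontrivial local monodromies. The loops in question generate the fundamental group and have product $1$. Hence $\kappa_B\neq1$, and $H^0(S)_\chi\neq0$ if and only if $\kappa_B=0$.

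Suppose that $\kappa_B>0$, and let $b_0$ be the number of resonant boundary circles. The Euler characteristic gives $\dim H^1(S)_\chi=\kappa_B-2+b_0$. The map from this space to $H^1(\partial S)_\chi\cong\CC^{b_0}$ is onto, because $H^2(S,\partial S)_\chi=0$ by duality. The form $d\arg Q$ has nonzero period on every boundary circle. By (\ref{relation}), the summand of $H^1(\partial S)_\chi$ for a resonant circle therefore pulls back to the line spanned by $\nu''$ in (\ref{edges}). Since $\nu''\wedge\Lambda^{q-1}V'=\nu''\wedge\Lambda^{q-1}V$, the assertions in this case follow from (\ref{LH}).

Suppose that $\kappa_B=0$. Multiplying by the eigenfunction, we may assume that $\chi$ is trivial. Then $H^1(S)_\chi=H^1(\Sigma/\mu_n)$ has a basis consisting of the forms $d\arg Q_C$, one for each child $C$ in $\cT$, where $Q_C$ denotes here the product of the factors of $Q$ belonging to the conjugates of $C$. Comparing periods with those of $d\arg Q$, we see that $d\arg Q_C$ restricts to $-\nu''$ on $\wt T_C$, to zero on the other inner boundaries, and to $-(\bar m_C/m_B)\nu''$ on the outer boundary. By (\ref{LH}) a class is uniquely of the form $\eta-\sum_Cd\arg Q_C\wedge\eta_C$, with $\eta\in\Lambda^qV'$ and $\eta_C\in\Lambda^{q-1}V'$. Its restrictions are
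$$
\xi_{B,C}=\eta+\nu''\wedge\eta_C,\qquad
\xi_{B,B}=\eta+\sum_C\frac{\bar m_C}{m_B}\,\nu''\wedge\eta_C .
$$
As $\sum\bar m_C=m_B$, this is a bijection onto $\cA_B^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{modelthm} we may replace $F$ by $\wt Y$. Working outward from $o$, we can choose the eigenfunctions in (\ref{edges}) as required by Lemma \ref{piece}(2) at all nodes simultaneously. The Mayer--Vietoris sequence is $G$-equivariant, and by Lemmas \ref{torus} and \ref{piece} its $\chi$-part gives exact sequences
$$
0\to\cC^{q-1}\xrightarrow{\cob}H^q(\wt Y)_\chi\to\mathcal H\to0,\qquad
0\to\CC^{\omega^q}\to\mathcal H\to\cK^q\to0 .
$$
Here $\mathcal H$ lies in the sum of the cohomology groups of the pieces. So $G$ acts by the scalars $\chi(\gamma)$ on both $\mathcal H$ and $\cC^{q-1}$, and only characters of finite order occur. Consequently $\gamma$ acts on $H^q(\wt Y)_\chi$ as $\chi(\gamma)(1+N'_\gamma)$, where $N'_\gamma$ is a map $\mathcal H\to\cC^{q-1}$ depending additively on $\gamma$. We claim that, up to a fixed sign, $N'_\gamma$ is the composite of $\mathcal H\to\cK^q$ with $N_\gamma$. Any linear splittings of the two sequences then give the theorem, the sign being absorbed into the identification of $\cC^{q-1}$.

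To prove the claim we may multiply $\gamma=(b,n)$ and all the $\tau_B$ by a positive integer. So we may assume that $\chi(\gamma)=1$ and that all the vectors below lie in the appropriate lattices. Translation of $\theta$ along $(b,\tau_B)$ is a circle action on $Y_B$. (Coordinates outside $I_B$ are ignored.) By (\ref{tau}), $\varphi$ takes its orbits to loops in the class $\gamma$. On $Y_o$ we translate $\theta$ along $(b,0)$, and $\psi$ at the speed which gives the class $\gamma$; this is possible by (\ref{phitorus}).

Consider the cylinder for a node $B$ with parent $A$. The action on $Y_B$ restricts to translation of $T_B^+$ along a lattice vector $t_1$ with $\theta$-component $(b,\tau_B)$. The action on $Y_A$ restricts to a translation of $T_B$. Lift this to translation of $T_B^+$ along a lattice vector $t_0$ with $\theta$-component $(b,\tau_A)$. Both vectors map to $\gamma$ under (\ref{phitorus}). Define a flow $\Phi_t$ on $Y$ by using the circle actions on the pieces, and by translating $T_B^+\times\{y\}$ along $(1-y)t_0+yt_1$.

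Lift the flow to $\wt Y$. At time $1$ it equals the deck transformation $\gamma$ on the cover of each piece. On the cover of $T_B^+\times\{y\}$ it equals $\gamma$ composed with translation by $y(t_1-t_0)$. Since $t_1-t_0$ maps to zero in $G$, it generates a circle action on $\wt T_B^+$. So $\gamma\circ D$ is homotopic to the identity, where $D$ is the map of Lemma \ref{twist} for these actions. Under (\ref{edges}), the operator $\iota$ of that lemma is contraction with $\tau_B-\tau_A$. A class lying over $\xi\in\cK^q$ restricts to $\xi_{B,B}$ on $\wt T_B^+$. The lemma now gives the claim. Since $N'_\gamma$ involves no choices, $N_\gamma$ is independent of the $\tau_B$.
\end{proof}

The following example shows that Corollary \ref{two} is sharp in every positive degree. Take $k=0$ and
$$
f=(z^2-X^2)(z^2-X^3),\qquad X=x_1\cdots x_d .
$$
Write $\mathbf 1=(1,\dots,1)$. There are two nodes, $R$ and $C=\{\pm X^{3/2}\}$, with $\nu_R=4\cdot\mathbf 1$ and $\nu_C=5\cdot\mathbf 1$. For $s=1/2$ both nodes are resonant, no leaf is resonant, and $\kappa_R=\kappa_C=2$. Hence $\cK^q\cong\mathbf 1\wedge\Lambda^{q-1}\CC^d$. The map $N_h$ sends $\mathbf 1\wedge\eta$ to $(\frac15-\frac14)\eta$ in the summand $\Lambda^{q-1}(\CC^d/\mathbf 1)$ of $\cC^{q-1}$ belonging to $C$. So for $1\leq q\leq d$ the monodromy on $H^q(F)$ has $\binom{d-1}{q-1}$ blocks of size two with eigenvalue $-1$.

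\section{Irreducible hypersurfaces}\label{irr}

Now let $f$ be an irreducible Weierstrass polynomial, with characteristic exponents $\lambda_1<\dots<\lambda_g$. Put
$$
M_j=\ZZ^d+\ZZ\lambda_1+\dots+\ZZ\lambda_j,\qquad n_j=[M_j:M_{j-1}],\qquad e_j=n_{j+1}\cdots n_g,
$$
$$
\nu_j=\sum_{i<j}(e_{i-1}-e_i)\lambda_i+e_{j-1}\lambda_j .
$$
Let $j_0$ be the number of indices with $\lambda_j''=0$, and let $r_j$ be the number of nonzero entries of $\lambda_j''$. The tree $\cT$ is a chain $B_*=C_{j_0}\supset\dots\supset C_g$, in which $C_j$ has lattice $M_j$ and multiplicity $e_j$. We refer to $C_{j-1}$ as {\em node $j$}; its exponent is $\lambda_j$ and its vector $\nu$ is $\nu_j$.

To a character $\chi=(\alpha,s)$ we attach two indices:
$$
p=\min\{j\geq j_0:\alpha\in M_j\},\qquad l=\min\{j\geq j_0:se_j\notin\ZZ\}.
$$
We put $p=\infty$ if there is no such $j$, and $l=g+1$ if $s=0$. Let $J(\chi)$ be the set of indices $j$ with $j_0<j\leq g$ such that
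$$
\alpha+s\nu_j\in M_j\setminus M_{j-1},\qquad j\geq l,\qquad\text{and }j\neq l\text{ if }p<l .
$$
Write $|\nu''|$ for the sum of the entries of $\nu''$.

\begin{theorem}\label{irred}
The representation $H^q(F)_\chi$ is the direct sum of $\sum_{j\in J(\chi)}\binom{r_j-1}{q-1}$ copies of $\chi$ and a representation $X^q$. The latter is zero unless $p<l$, and then it is given by this list.
\begin{enumerate}
\item If $p=j_0$ and $l=g+1$, so that $\chi$ is trivial, then $X^0=\CC$ and $X^q=0$ for $q>0$.
\item If $p>j_0$ and $l=g+1$, it consists of $\binom{r_p-1}{q-1}$ copies of $\chi$.
\item If $p=j_0$ and $l\leq g$, it consists of $\binom{r_l-1}{q-1}$ copies of $\chi$ for $q\geq2$, and is zero for $q\leq1$.
\item If $j_0<p<l\leq g$ and $r_p<r_l$, it consists of $\binom{r_l-1}{q-1}-\binom{r_p-1}{q-2}$ copies of $\chi$.
\item If $j_0<p<l\leq g$ and $r_p=r_l$, but $\nu_p''$ and $\nu_l''$ are not proportional, it consists of $\binom{r_l-1}{q-1}$ copies of $\chi$.
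\item If $j_0<p<l\leq g$ and $\nu_p''$ and $\nu_l''$ are proportional, it consists of $\binom{r_l-1}{q-1}$ copies of the indecomposable representation
$$
(b,n)\mapsto\chi(b,n)\begin{bmatrix}1&t(b,n)\\0&1\end{bmatrix},\qquad
t(b,n)=\frac{n-\langle b,\nu_l'\rangle}{|\nu_l''|}-\frac{n-\langle b,\nu_p'\rangle}{|\nu_p''|}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
From the definition of $\nu_j$ we have
\begin{equation}\label{divisible}
\nu_j/e_{j-1}\in\lambda_j+M_{j-1},\qquad\text{and hence}\qquad\nu_j\in e_jM_{j-1}.
\end{equation}
Thus $\beta_{C_j}=\nu_j-e_j\lambda_j$ lies in $e_jM_j$. So $C_j$ is resonant exactly when $se_j\in\ZZ$ and $\alpha\in M_j$, that is, when $p\leq j<l$.

Node $j$ has one child in $\cT$, with nonzero coefficient. Hence $\kappa_j\leq3$, and an active node contributes to $\omega^q$ only if $C_{j-1}$ and $C_j$ are both nonresonant and $\alpha+s\nu_j\notin M_{j-1}$. For an active node, (\ref{divisible}) shows that $se_j\in\ZZ$ implies $\alpha\in M_j$. So the nonresonance of $C_j$ means that $j\geq l$, and then that of $C_{j-1}$ excludes only the case $j=l>p$. The contributing nodes are therefore those of $J(\chi)$.

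It remains to find $X^q=\cK^q\oplus\cC^{q-1}$. If $p\geq l$ nothing is resonant and $X^q=0$. Suppose that $p<l$. For $p<j<l$ we have $\kappa_j=0$ by (\ref{divisible}), and $\cA_j$ is the diagonal copy of $\Lambda^*V_j$. At the two ends of this interval we have
$$
\cA_p=\nu_p''\wedge\Lambda^*V_p,\qquad\cA_l=\nu_l''\wedge\Lambda^*V_l .
$$
If $p=j_0$, the first must be read as $\cA_o=\CC$ in degree zero; if $l=g+1$, the second is absent. The target of $\partial$ is the sum of the $\Lambda^*V_j$ for $p<j\leq\min(l,g)$, and each intermediate $\cA_j$ cancels the corresponding summand.

If $l=g+1$ we are left with $\cK=\cA_p$ and $\cC=0$, which gives (1) and (2). If $l\leq g$, then summing components identifies the cokernel, and we find
$$
\cK=\cA_p\cap\cA_l,\qquad\cC=\Lambda^*V_l/(\cA_p+\cA_l),\qquad N_\gamma=\iota_{\tau_l-\tau_p}.
$$
Thus $\cK$ and $\cC$ are the kernel and cokernel of $\cA_p\to\Lambda^*(V_l/\nu_l'')$. This map is injective in case (3). It is also injective in case (4), since there $\nu_l''\notin V_p$. Counting dimensions gives these two cases.

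In case (5) we have $\cK^q=\nu_p''\wedge\nu_l''\wedge\Lambda^{q-2}V_l$, of dimension $\binom{r_l-2}{q-2}$, while $\cC^{q-1}$ has dimension $\binom{r_l-2}{q-1}$. Any contraction takes $\cK$ into $\cA_p+\cA_l$, so $N_\gamma=0$.

In case (6) put $\nu=\nu_p''/|\nu_p''|=\nu_l''/|\nu_l''|$. Both $\cK^q$ and $\cC^{q-1}$ are identified with $\Lambda^{q-1}(V_l/\nu)$, and $N_\gamma(\nu\wedge\eta)=\langle\tau_l-\tau_p,\nu\rangle\eta$. By (\ref{tau}) this coefficient is $t(b,n)$. It would vanish identically only if $\nu_p=\nu_l$, whereas $\nu_{j+1}-\nu_j=e_j(\lambda_{j+1}-\lambda_j)>0$.
\end{proof}

We spell this out in the setting of \cite{KM1}, where $d=2$ and $k=1$. Let $v$ be the generator of $L$, and let $d_j$ be the index of $M'$ in $M_j\cap(\QQ\times0)$. Define finite sets of characters by
$$
\Pi=\{(0,s):se_{j_0}\in\ZZ\},\qquad\Pi_j=\{(\alpha,s):\alpha+s\nu_j\in M_j\setminus M_{j-1}\}.
$$

\begin{corollary}\label{surface}
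For an irreducible surface, the characters in $H^0(F)$ and $H^1(F)$ satisfy
$$
[H^0(F)]-[H^1(F)]=[\Pi]-\sum_{j>j_0}[\Pi_j].
$$
Each pair $j_0<p<l\leq g$ contributes $(d_p-d_{p-1})(e_{l-1}-e_l)$ two-dimensional indecomposable summands to $H^1(F)$, and all other summands are one-dimensional. On such a summand, $v$ is a Jordan block of size two if and only if $\det(\nu_p,\nu_l)\neq0$, and $h$ is one if and only if $\lambda_p''\neq\lambda_l''$.
\end{corollary}

\begin{proof}
For the first formula take Euler characteristics in the Mayer--Vietoris sequence. By (\ref{edges}), the cylinders contribute nothing and $Y_o$ contributes $\Pi$. By (\ref{LH}), node $j$ contributes the $\chi$-part of the Euler characteristic of a covering of an annulus, branched over one point. This is $-1$ for $\chi\in\Pi_j$ and zero otherwise. The rest is case (6) of Theorem \ref{irred}, since all $r_j=1$ for $j>j_0$.
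\end{proof}

Replacing each $\chi$ in the first formula by $t-\chi(h)$ or $t-\chi(v)$ gives closed forms for the two zeta functions of \cite{KM1}. On a two-dimensional summand $\alpha\notin M'$, so $\chi(v)\neq1$; this recovers the diagonalizability theorem of \cite{KM2}.

We give three examples, writing $(x,y)$ for $(x_1,x_2)$. The first is the surface studied in \cite{KM1}, with
$$
\zeta=x^{1/2}y^{3/2}+x^{1/2}y^{7/4}+x^{2/3}y^{11/6}.
$$
Here $(e_0,e_1,e_2,e_3)=(24,12,3,1)$ and $(d_1,d_2,d_3)=(1,2,2)$, while
$$
\nu_1=(12,36),\qquad\nu_2=(12,39),\qquad\nu_3=(25/2,157/4).
$$
The vertical zeta function is
$$
\frac{(t-1)^{24}}{(t^3-1)^{12}(t^{26}-1)^9(t^{314}-1)^2},
$$
as their recursion also gives. Only the pair $(p,l)=(2,3)$ yields two-dimensional summands. There are two of them, with $\chi=(1/2,\pm1/3)$ and $t(b,n)=-(n+66b)/6123$. So $v$ has exactly two Jordan blocks of size two, both with eigenvalue $-1$.

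Next compare
$$
\zeta=x^{1/2}y+x^{3/4}y^{3/2}\qquad\text{and}\qquad\zeta=x^{1/2}y+x^{13/4}y^{3/2}.
$$
The lattices are the same, and so is $\nu_1=(2,4)$, while $\nu_2$ is $(5/2,5)$ in the first case and $(15/2,5)$ in the second. A character in $\Pi_2$ has $10s\in\ZZ$, so that $s(5,0)\in M_1$. Hence the sets $\Pi$ and $\Pi_j$ agree for the two surfaces. But $\det(\nu_1,\nu_2)$ vanishes only for the first. Its vertical monodromy has finite order, and that of the second does not.

Finally, the exponents with $\lambda_j''=0$ do affect the vertical monodromy, through the later vectors $\nu_j'$. For $\zeta=x^{1/2}+x^{3/2}y^{3/2}$ we have $L=2\ZZ$ and $\nu_2=(4,3)$, and $v$ has order three. The reduction described in the last section of the preprint \cite{KM1} would replace this surface by $z^2=x^6y^3$, for which $v$ is trivial. The discrepancy comes from the factors of $f$ outside $B_*$, which multiply $v$ by a power of $h$.

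\section{The Milnor fiber at the origin}\label{orig}

Keep $f$ irreducible, and take $k=0$. Then $r_j$ is the number of variables in the $j$th characteristic monomial. Let $\rho_j$ be the largest integer dividing $\nu_j/e_{j-1}$ in $M_j$. By (\ref{divisible}) this vector generates $M_j/M_{j-1}$, so $\rho_j$ is prime to $n_j$.

\begin{theorem}\label{origin}
The Milnor fiber of an irreducible quasi-ordinary hypersurface has torsion-free integral homology, on which the monodromy has finite order. The characteristic polynomial is
$$
\prod_{j=1}^g\frac{(t^{e_{j-1}\rho_j}-1)(t^{e_j}-1)}{(t^{e_j\rho_j}-1)(t^{e_{j-1}}-1)}\quad\text{on }H_1(F),
$$
$$
\prod_{j=1}^g\left(\frac{t^{e_{j-1}\rho_j}-1}{t^{e_j\rho_j}-1}\right)^{\binom{r_j-1}{q-1}}\quad\text{on }H_q(F)\text{ for }q\geq2.
$$
\end{theorem}

\begin{proof}
Here $j_0=p=0$, so only cases (1) and (3) of Theorem \ref{irred} occur, and the monodromy has finite order over $\CC$. The index $j$ lies in $J(\chi)$ exactly when $se_{j-1}\rho_j\in\ZZ$ but neither $se_j\rho_j$ nor $se_{j-1}$ is an integer. These values of $s$ give the roots of the $j$th factor in the first product. For $q\geq2$, case (3) with $l=j$ adds the roots of $(t^{e_{j-1}}-1)/(t^{e_j}-1)$, with the same multiplicity. This gives the second product. It remains to exclude torsion.

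Let $Y^{(j)}\subset Y$ consist of $Y_o$, the pieces $Y_1,\dots,Y_j$, and the cylinders between them. By (\ref{phi}) and (\ref{divisible}), the class of $\varphi$ on $Y^{(j)}$ has the form $e_j\varphi_j$. Let $F_j$ be the infinite cyclic cover defined by $\varphi_j$. Then $F_0$ is a line and $F_g\simeq F$. On $Y^{(j-1)}$ we have $\varphi_j=n_j\varphi_{j-1}$. So $F_j$ is made from $n_j$ copies of $F_{j-1}$ and the cover of $Y_j$.

Write $\nu_j/e_{j-1}=\rho_j\mu$, and extend $\mu$ to a basis of $M_j\cap\QQ^{I_j}$. Since $\mu$ generates $M_j/M_{j-1}$, we may take the other basis vectors in $M_{j-1}$. This splits $Y_j$ as the product of a torus $T$ of dimension $r_j-1$ and a three-manifold. The map $\varphi_j$ depends only on the second factor, which it fibers over the circle. So the cover of $Y_j$ is equivalent to $T\times S$, for a compact oriented surface $S$. By (\ref{phitorus}), $\varphi_j$ is primitive on the inner boundary and $n_j$ times a primitive class on the outer one. Thus $S$ is connected, with one inner boundary circle and $n_j$ outer ones. Each of the $n_j$ outer tori is attached to a copy of $F_{j-1}$, by a map which factors through the inner torus of that copy.

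We show by induction that $H_*(F_j;\ZZ)$ is free, and that the inner torus maps to zero in positive degrees. Both are trivial for $j=0$. Let $\partial_+S$ be the outer boundary, and consider the Mayer--Vietoris map
$$
H_q(T\times\partial_+S;\ZZ)\to H_q(T\times S;\ZZ)\oplus H_q(F_{j-1};\ZZ)^{n_j}.
$$
Its kernel is free. For $q>0$ its second component vanishes, by induction. Its first component has free cokernel, because $H_1(\partial_+S)\to H_1(S)$ is split injective and $H_0(\partial_+S)\to H_0(S)$ is onto. Hence $H_q(F_j;\ZZ)$ is free. Moreover $H_q(T\times\partial_+S;\ZZ)$ maps to zero in $F_j$ for $q>0$. The inner circle of $S$ is homologous, up to sign, to the sum of the outer ones. So in $H_q(T\times S;\ZZ)$ the image of the inner torus lies in that of the outer tori, and it too maps to zero in $F_j$.
\end{proof}

In particular the Betti numbers are
$$
b_1=\sum_j(e_{j-1}-e_j)(\rho_j-1),\qquad
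b_q=\sum_j(e_{j-1}-e_j)\rho_j\binom{r_j-1}{q-1}\quad(q\geq2).
$$
When every $r_j\geq2$, the alternating product of the characteristic polynomials collapses to $t^{e_0}-1$, as found in \cite{MN,GPMN}. The numbers $\rho_j$, which cancel in that product, are visible in the individual homology groups.

\end{document}
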